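\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ginit}{g_{\textup{init}}}
\newcommand{\tg}{\widetilde g}
\newcommand{\hg}{\widehat g}
\newcommand{\wmin}{w_{\min}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Uniqueness and convergence of the edge Yamabe flow]
{Unconditional uniqueness and convergence of the edge Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
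\subjclass[2020]{53E99; 53C18; 58J35; 35K67}

\begin{abstract}
We study the normalized Yamabe flow starting at an arbitrary incomplete edge metric of dimension $m\geq 3$, with no feasibility, curvature or boundary condition. Well-posedness is decided by one spectral invariant $\kappa_0$ of the fibres. A solution exists if and only if $\kappa_0\geq 0$, and then there is one for all time. It is unique if and only if $\kappa_0\geq b^2/m^2$, where $b$ is the dimension of the edge. For bounded scalar curvature this means that the edge has codimension at least $4m/(m+2)$. If the Yamabe constant is nonpositive, the minimal solution converges uniformly at an explicit exponential rate, except in one borderline conic case. These results come from necessary and sufficient conditions that hold on every noncompact Riemannian manifold of finite volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

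Let $(M,\ginit)$ be a connected Riemannian manifold of dimension $m\geq 3$ and unit volume. The normalized Yamabe flow (NYF) deforms $\ginit$ at fixed volume by
\begin{equation}\label{NYF}
\partial_s\tg(s)=\bigl(\rho(s)-\scal(\tg(s))\bigr)\,\tg(s),\qquad \tg(0)=\ginit,
\end{equation}
where $\rho$ is the average scalar curvature. On closed manifolds the flow is due to Hamilton. Ye \cite{Ye} showed that it converges when the Yamabe constant is nonpositive. The positive case is treated in \cite{Ye,SS,Br1,Br2}.
\medskip

Bahuaud and Vertman \cite{BV1,BV2} carried the negative case over to spaces with incomplete edges. Here $M$ is the interior of a compact manifold whose boundary is a fibration $\phi:\partial M\to B$ with fibre $F$, and near the boundary
\[
\ginit=dx^2+x^2g^F+\phi^*g^B+h,\qquad b=\dim B,\quad n=\dim F\geq 1,
\]
with $h$ of higher order. The main theorem of \cite{BV2} has three hypotheses. The metric is \emph{feasible}, which includes isospectral fibres and $|h|=O(x^2)$. The scalar curvature lies in a H\"older space of order greater than four. Finally, the scalar curvature is negative. The conclusion is that \eqref{NYF} has exactly one solution in a certain H\"older space, and that this solution exists for all time and converges.
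\medskip

Lye and Vertman \cite{LV} and Carron, Lye and Vertman \cite{CLV} later treated positive Yamabe constant on stratified spaces. The most general existence and uniqueness theorem, in \cite{CLV}, needs $\scal(\ginit)\in L^q$ for some $q>m/2$. This still forces every fibre to have constant scalar curvature $n(n-1)$. Uniqueness is proved there in a class of conformal factors that are bounded above and away from zero, which amounts to a boundary condition.

In this paper we drop all conditions on the edge metric, and all conditions on the solution at the edge. We determine exactly when the flow exists and exactly when it is unique, and we settle its convergence for nonpositive Yamabe constant.

\subsection{Statement of the main results}
From now on $M$ is noncompact. For an open set $\Omega\subset M$, let $Y(\Omega)$ be the infimum of the Yamabe quotient over $C_c^\infty(\Omega)$; see \eqref{Ydef}. We write $Y=Y(M)\in[-\infty,\infty)$.

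\begin{defn}\label{solution}
A \emph{solution} of the NYF on $[0,s_0)$ is a family of unit volume metrics in $[\ginit]$, continuous on $M\times[0,s_0)$ together with its spatial derivatives, which satisfies \eqref{NYF}, integrated in $s$, for some $\rho\in L^1_{\rm loc}([0,s_0))$. It is \emph{regular} if for $s>0$ the function $\rho$ is continuous and equals the absolutely convergent integral $\int_M\scal(\tg)\,dv_{\tg}$. It \emph{converges} to $g_\infty$ if $s_0=\infty$, $\tg(s)\to g_\infty$ in $C^\infty_{\rm loc}(M)$ and $\vol(g_\infty)=1$. The flow is \emph{unique} if all solutions are restrictions of a single one.
\end{defn}

For an edge metric and $y\in B$, let $k_y$ be the restriction of $g^F$ to the fibre over $y$. Set
\begin{equation}\label{kappa}
\kappa(y)=\frac{(n-1)^2}{4}+\inf\operatorname{spec}\Bigl(-\Delta_{k_y}+\frac{m-2}{4(m-1)}\bigl(\scal(k_y)-n(n-1)\bigr)\Bigr),
\end{equation}
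and $\kappa_0=\min_B\kappa$.

\begin{thm}\label{main}
Let $(M,\ginit)$ be any incomplete edge space of dimension $m\geq 3$ and unit volume. If $\kappa_0<0$, the NYF has no solution on any time interval. If $\kappa_0\geq 0$, the following hold.
\begin{enumerate}
\item The NYF has a distinguished regular solution on $[0,\infty)$, called the minimal solution.
\item The NYF is unique if and only if $\kappa_0\geq b^2/m^2$. If $\kappa_0<b^2/m^2$, then, whatever the sign of $Y$, a continuum of regular solutions converge to distinct metrics of constant negative scalar curvature, and other solutions on $[0,\infty)$ have no limit.
\item The unnormalized flow $\partial_tg=-\scal(g)\,g$ starting at $\ginit$ is unique among all smooth flows on $M$ if and only if $\kappa_0\geq b^2/4$.
\item If $Y\leq 0$ and $(b,\kappa_0)\neq(0,0)$, the minimal solution converges to a metric $g_\infty$ of constant scalar curvature $Y$, and for $s\geq 1$
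\begin{equation}\label{rate}
\sup_M\Bigl|\frac{\tg(s)}{g_\infty}-1\Bigr|\leq Ce^{-\Lambda s},\qquad \Lambda=(m-1)\lambda_1(g_\infty)+|Y|.
\end{equation}
Here $\lambda_1(g_\infty)>0$ is the first nonzero eigenvalue of the Friedrichs Laplacian. If $b=\kappa_0=0$, the flow converges to a metric of constant scalar curvature if and only if $Y<0$.
\end{enumerate}
\end{thm}

All these regimes occur. Let $n\geq2$, $b\geq1$, and let the fibres be round spheres of radius $R$. As $R$ runs through $(0,\infty)$, $\kappa_0$ decreases from $+\infty$ to a negative limit. Only $R=1$ is compatible with the curvature hypotheses of \cite{BV2,CLV}. Under those of \cite{BV2} we obtain the following.

\begin{cor}\label{cor}
Let $\ginit$ be a unit volume edge metric of bounded scalar curvature. The NYF is unique if and only if $n\geq3$, or $n=2$ and $m\leq 6$. In all cases, a solution whose conformal factor is bounded above and away from zero on compact time intervals is minimal. If $Y\leq0$, in particular if $\scal(\ginit)<0$, the minimal solution satisfies \eqref{rate}.
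\end{cor}

Thus the solution of \cite{BV2} is the minimal one. Its uniqueness holds with no reference to a function space when $n\geq3$, but never when $n=1$. The exponent $\Lambda$ is strictly larger than the exponent $\inf|\scal(\ginit)|\leq|Y|$ of the decay estimates in \cite{BV2}.

Theorem \ref{main} rests on a result that assumes nothing about the ends of $M$.

\begin{thm}\label{general}
Let $(M,\ginit)$ be any connected noncompact Riemannian manifold of dimension $m\geq3$ and unit volume. If $Y=-\infty$, the NYF has no solution. If $Y>-\infty$, the following hold.
\begin{enumerate}
\item The minimal solution exists on $[0,\infty)$ and is regular.
\item Every unit volume metric $g_\infty\in[\ginit]$ of constant scalar curvature $-A<0$ is the limit of a regular solution, with $\int_M|dv_{\tg(s)}-dv_{g_\infty}|\leq Ce^{-As}$. The NYF is unique if and only if no such metric has $-A<Y$.
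\item If $Y<0$, exactly one such metric has $-A=Y$, and the solution converging to it in \textup{(ii)} is the minimal one.
\item If $Y\leq0$ and $Y(M\setminus K)>0$ for some compact $K$, the minimal solution converges to a metric $g_\infty$ of constant scalar curvature $Y$, and \eqref{rate} holds. For some initial metric in the conformal class, $\Lambda$ cannot be increased.
\end{enumerate}
\end{thm}

The criterion in (ii) can also be made explicit for singularities of any depth, in a class that contains the stratified spaces of \cite{CLV}.

\begin{thm}\label{strat}
Let $M$ be the regular part of a compact stratified space, with an iterated edge metric of unit volume and $\scal(\ginit)\in L^{m/2}$. The NYF is unique if and only if every singular stratum has codimension at least $4m/(m+2)$. If $Y\leq0$, the minimal solution satisfies \eqref{rate}.
\end{thm}

We make no claim about convergence of the minimal solution when $Y>0$. It can fail, as an orbifold of Viaclovsky shows; see \cite{Via} and \cite[\S6]{CLV}. Nor do we claim H\"older regularity up to the edge.
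\medskip

We work with the equation for the conformal factor. Put
\[
N=\tfrac{m+2}{m-2},\quad p=N+1,\quad p'=\tfrac pN=\tfrac{2m}{m+2},\quad \theta=\tfrac1{N-1},\quad \gamma=N\theta,\quad a=\tfrac{4(m-1)}{m-2}.
\]
For a background metric $g\in[\ginit]$, let $L=-a\Delta+\scal(g)$ and
\begin{equation}\label{Ydef}
Q(f)=\int_M a|\nabla f|^2+\scal(g)f^2,\qquad Y(\Omega)=\inf_{0\neq f\in C_c^\infty(\Omega)}\frac{Q(f)}{\|f\|_p^2}.
\end{equation}
The metric $u^{N-1}g$ has scalar curvature $u^{-N}Lu$ and volume $\|u\|_p^p$. By a \emph{Yamabe flow} we mean a solution of the unnormalized equation starting at $\ginit$. Its conformal factor is smooth and positive on $M\times[0,T)$, and
\begin{equation}\label{YF}
\partial_tu^N=-\gamma Lu,\qquad\text{equivalently}\qquad \partial_tu^{N-1}=-Lu/u .
\end{equation}
Metrics of scalar curvature $-1$ correspond to positive solutions of
\begin{equation}\label{ell}
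Lw+w^N=0,
\end{equation}
and then $t^\theta w$ solves \eqref{YF}. These equations and the quantities $Q(f)$, $\|f\|_p$, $\|Lf\|_{p'}$ do not depend on the background when $f$ transforms as a conformal factor. We change background freely.
\medskip

The proof runs as follows.
\begin{enumerate}
\item[1)] In \S\ref{edge-section} we show that $Y>-\infty$ exactly when $\kappa_0\geq0$. Comparison principles and solutions of \eqref{ell} are discussed in \S\ref{max-section}.
\item[2)] In \S\ref{long-section} we attach a Yamabe flow to each conformal metric of scalar curvature $0$ or $-1$, and control its volume.
\item[3)] In \S\ref{unique-section} we turn a second flow into an additional solution of \eqref{ell}.
\item[4)] Uniform estimates are proved in \S\ref{uniform-section}, and convergence in \S\ref{conv-section}. This gives Theorem \ref{general}.
\item[5)] In \S\ref{neg-section} and \S\ref{strat-section} we decide when additional solutions of \eqref{ell} exist. This gives the remaining results.
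\end{enumerate}
\medskip

We close with related work and the origin of the methods. Short-time existence on singular manifolds is also studied by Shao \cite{Shao} and Roidos \cite{Roi}. The closest uniqueness result is due to Schulz \cite{Sch}. For a smooth closed manifold with a $b$-dimensional submanifold removed, he shows that the unnormalized flow is unique exactly when $b\leq(m-2)/2$. This is a special case of Theorem \ref{main}(iii). Reducing uniqueness for fast diffusion to a semilinear elliptic equation by integration in time is an idea we take from Grillo, Ishige, Muratori and Punzo \cite{GIM,GMP}. Here the volume constraint changes the threshold, and for $Y<0$ the elliptic equation always has a solution, so a further argument is needed.

The construction of solutions of \eqref{ell} by exhaustion goes back to Loewner and Nirenberg \cite{LN} and Aviles and McOwen \cite{AM}; for flows see \cite{Sch0}. The bound $\scal\geq-1/t$ is of B\'enilan--Crandall type \cite{BC}. Convergence of $g(t)/t$ on asymptotically Euclidean manifolds with $Y<0$ is due to Carron, Chen and Wang \cite{CCW}. For smoothing from the critical Lebesgue space on $\mathbb R^m$, see \cite{Vaz}. The product model of an edge and the role of the spectrum of the link come from \cite{AB,ACM}. The proof of Proposition \ref{edgeY} adapts Maz'ya's proof of the Hardy--Sobolev inequality \cite{Maz}, and Proposition \ref{remove} uses the duality method for removable singularities, as in \cite{BP}.

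\section{The conformal geometry of a singular edge}\label{edge-section}

\subsection{Incomplete edge spaces}
Let $M$ be the interior of a compact connected manifold with boundary $\partial M$. Let $\phi:\partial M\to B$ be a fibration with closed fibre $F$, so that $m=1+b+n$. Passing to a finite cover of $B$, we may assume that $F$ is connected. On a collar we use a defining function $x$, coordinates $y$ on $B$ and coordinates $z$ on $F$. We extend $x$ to a positive smooth function on $M$.

\begin{defn}
An \emph{incomplete edge metric} is a smooth metric on $M$ which equals $dx^2+x^2g^F+\phi^*g^B+h$ on the collar. Here $g^B$ is a metric on $B$, and $g^F$ is a smooth symmetric $2$-tensor on $\partial M$ that is positive definite on the fibres. The coefficients of $h$ in the coframe $dx,dy,x\,dz$ are $O(x)$, and remain so after applying at most two of the vector fields $x\partial_x,x\partial_y,\partial_z$.
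\end{defn}

The feasible metrics of \cite{BV2} are of this form.

\subsection{The conformal Laplacian near the edge}
In this section the background is $\hg=x^{-2}\ginit$. We put $\ell=-\log x$. The volume form of $\hg$ is comparable to $x^{-b}\,d\ell\,dy\,dz$.

Around a point $(x_1,y_1,z_1)$, use the coordinates $(x/x_1,(y-y_1)/x_1,z)$. On compact sets of fixed size, $\hg$ then differs by $O(x_1)$ in $C^2$ from the product
\begin{equation}\label{model}
\mathbb H^{b+1}\times(F,k_{y_1}).
\end{equation}
So $M$ is covered, with bounded overlap, by coordinate balls of fixed size in which $\hg$ is uniformly positive and bounded in $C^2$. Summing the local Sobolev inequalities gives
\begin{equation}\label{L1sob}
\|f\|_{m/(m-1)}\leq C\int_M|\nabla f|+|f|,\qquad \|f\|_p^2\leq C\int_M|\nabla f|^2+f^2 .
\end{equation}

The product \eqref{model} has scalar curvature $\scal(k_{y_1})-b(b+1)$. Since
\[
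n(n-1)-b(b+1)=\tfrac a4\bigl((n-1)^2-b^2\bigr),
\]
the lowest eigenvalue of $-a\Delta_{k_y}+\scal(k_y)-b(b+1)$ is $a(\kappa(y)-b^2/4)$. It is simple, so $\kappa$ and the positive normalized eigenfunction $\varphi(y,z)$ are smooth. On functions of $x$, the hyperbolic Laplacian is $(x\partial_x-b/2)^2-b^2/4$. Each derivative in the rescaled variable $y$ gains a factor $x$. Hence for $f=f(\ell,y)$,
\begin{equation}\label{indicial}
L(x^{b/2}f\varphi)=a\,x^{b/2}\varphi\,\bigl(-\partial_\ell^2f+\kappa f+O(x|f|_2)\bigr),\qquad |f|_2=\sum_{i+|\alpha|\leq2}|\partial_\ell^i\partial_y^\alpha f| .
\end{equation}

Fix $\delta=1/m$. If $\nu\geq0$ and $\nu^2\leq\kappa_0$, let $\psi_\nu$ be a positive smooth function on $M$ that equals $x^{b/2+\nu}(1-x^\delta)\varphi$ near the edge. For $f=x^\nu-x^{\nu+\delta}$ we have $-\partial_\ell^2f+\kappa f=(\kappa-\nu^2)f+\delta(2\nu+\delta)x^{\nu+\delta}$. Therefore, for some $c,x_0>0$,
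\begin{equation}\label{barrier}
L\psi_\nu\geq a(\kappa-\nu^2)\psi_\nu+c\,x^{b/2+\nu+\delta}\qquad\text{on }\{x\leq x_0\}.
\end{equation}

\subsection{The Yamabe constant near the edge}
We use two facts that hold on any manifold. First, for smooth $\psi>0$ and compactly supported $f$,
\begin{equation}\label{ground}
Q(\psi f)=\int_M a\psi^2|\nabla f|^2+f^2\psi L\psi .
\end{equation}
Second, $Y(M\setminus K)\geq0$ for some compact $K$ implies $Y>-\infty$. Indeed, take $\chi_1^2+\chi_2^2=1$ with $\chi_1\in C_c^\infty(M)$ equal to $1$ near $K$. Then
\[
Q(f)=Q(\chi_1f)+Q(\chi_2f)-a\int_M(|\nabla\chi_1|^2+|\nabla\chi_2|^2)f^2\geq-C\|f\|_p^2 .
\]

\begin{prop}\label{edgeY}
If $\kappa_0<0$, then $Y=-\infty$. If $\kappa_0\geq0$, then $Y>-\infty$. If in addition $(b,\kappa_0)\neq(0,0)$, then $Y(\{x<x_0\})>0$.
\end{prop}

\begin{proof}
The spectrum of the conformal Laplacian of \eqref{model} starts at $a\kappa(y_1)$. If this is negative, some compactly supported function on the product has negative energy. Transplant it to $M$ at a rapidly decreasing sequence of scales $x_1$. We get infinitely many functions with disjoint supports, $Q\leq-c$ and $\|\cdot\|_p\leq C$. The sum of $k$ of them has Yamabe quotient at most $-c'k^{2/m}$. So $Y=-\infty$.

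Let $\kappa_0\geq0$ and $f\in C_c^\infty(\{x<x_0\})$. By \eqref{barrier} and \eqref{ground},
\[
Q(\psi_0f)\geq c\int_M x^b\bigl(|\nabla f|^2+\kappa_0f^2\bigr)\geq0 .
\]
Thus $Y>-\infty$. If $b=0<\kappa_0$, the last claim follows from \eqref{L1sob}.

If $b\geq1$, put $q=2(m-1)/(m-2)$ and $\alpha=bq/2$. Since $\alpha>b$, integration by parts in $\ell$ gives $\int x^\alpha|f|^q\leq C\int x^\alpha|f|^{q-1}|\nabla f|$. Write $I=\int x^{bp/2}|f|^p$, and apply the first inequality in \eqref{L1sob} to $x^\alpha|f|^q$. Using $2q-2=p$ and $2\alpha-b=bp/2$, we find
\[
I^{\frac{m-1}m}\leq C\int_M x^\alpha|f|^{q-1}|\nabla f|\leq C I^{1/2}\Bigl(\int_M x^b|\nabla f|^2\Bigr)^{1/2}.
\]
Hence $\|\psi_0f\|_p^2\leq CI^{2/p}\leq CQ(\psi_0f)$.
\end{proof}

\section{Maximum principles and the elliptic equation}\label{max-section}

In \S\S\ref{max-section}--\ref{conv-section} the manifold is arbitrary, as in Theorem \ref{general}. We fix an exhaustion of $M$ by smooth, connected, relatively compact domains $\Omega_j$. Standard local elliptic and parabolic theory is taken from \cite{GT,LSU}.

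\subsection{Comparison on compact domains}
A \emph{supersolution} of \eqref{YF} or \eqref{ell} is positive, smooth, and satisfies $\partial_tu^N+\gamma Lu\geq0$ or $Lw+w^N\geq0$. A \emph{subsolution} is continuous and nonnegative, and where it is positive it is smooth and satisfies the opposite inequality.

\begin{lemma}\label{compare}
On a compact domain, a subsolution of \eqref{ell} lies below a supersolution if it does so on the boundary. The same holds for \eqref{YF} with the parabolic boundary.
\end{lemma}

\begin{proof}
Let $u_1$ be the subsolution and $u_2$ the supersolution. At a positive interior spatial maximum of $u_1/u_2$ we have $Lu_1/u_1\geq Lu_2/u_2$. For \eqref{ell} this gives $u_1\leq u_2$. For \eqref{YF} it shows that $\omega=(u_1/u_2)^{N-1}-1$ satisfies $\partial_t\omega\leq-\omega\,\partial_t\log u_2^{N-1}$ there. So $e^{-Ct}\omega$ has no positive maximum when $C$ is large.
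\end{proof}

On a coordinate ball $\{|\xi|\leq r\}$, put $d=r^2-|\xi|^2$. Then $|L(d^{-(m-2)/2})|\leq Cd^{-(m+2)/2}$, and $L(d^3)\leq0$ near the boundary. So for $C$ large,
\begin{equation}\label{local}
\Phi=Cd^{-(m-2)/2}\ \text{ satisfies }\ L\Phi+\Phi^N\geq0,\qquad\text{and}\qquad L(d^3)\leq Cd^{3N}.
\end{equation}
Thus $(t+c)^\theta\Phi$ is a supersolution and $(c-Ct)^\theta d^3$ is a subsolution of \eqref{YF}. Also, every nonnegative solution of \eqref{ell} is at most $\Phi$. Consequently any sequence of nonnegative solutions on $\Omega_j$ has a subsequence converging locally to a solution on $M$, which is zero or positive.

\subsection{Comparison on parabolic manifolds}
A metric is \emph{parabolic} if there are compactly supported Lipschitz functions $0\leq\eta_k\leq1$ with $\eta_k\to1$ almost everywhere and $\|\nabla\eta_k\|_2\to0$.

\begin{lemma}\label{parabolic}
Let the background be parabolic, with finite volume and bounded scalar curvature.
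\begin{enumerate}
\item If $Z$ is smooth and bounded and $\Delta Z\geq-C$, then $\Delta Z\in L^1$ and $\int_M\Delta Z=0$.
\item A bounded positive solution of \eqref{YF} on $M\times[t_0,t_1]$ has $\nabla u\in L^2(M\times[t_0,t_1])$. If $u_1,u_2$ are two such solutions with $\inf u_1>0$ and $u_1(t_0)\leq u_2(t_0)$, then $u_1\leq u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $Z\geq0$. Testing with $\eta_k^2Z$ gives $\nabla Z\in L^2$, so $\int\eta_k\Delta Z\to0$. Now use Fatou's lemma and then dominated convergence.

(ii) Testing with $\eta_k^2u$ gives the first claim. By Kato's inequality,
\[
\partial_t(u_1^N-u_2^N)_+\leq\gamma a\Delta(u_1-u_2)_++C(u_1-u_2)_+
\]
weakly. Moreover $(u_1-u_2)_+\leq u_1^{1-N}(u_1^N-u_2^N)_+$. Test with $\eta_k$, let $k\to\infty$, and apply Gronwall's lemma.
\end{proof}

\subsection{Solutions of the elliptic equation}

\begin{prop}\label{minimal}
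If $Y<0$, then \eqref{ell} has a smallest positive solution $\wmin$, and $\|\wmin\|_p^{N-1}=|Y|\leq\infty$. Every Yamabe flow satisfies $u\geq t^\theta\wmin$. If $-\infty<Y<0$, the metric defined by $\wmin$ is parabolic.

If $Y\geq0$, then $[\ginit]$ contains a scalar flat metric.
\end{prop}

\begin{proof}
Let $Y<0$ and let $j$ be so large that $Y(\Omega_j)<0$. The functional $\frac12Q(f)+\frac1p\|f\|_p^p$ is coercive and weakly lower semicontinuous on $H_0^1(\Omega_j)$, with negative infimum. A nonnegative minimizer $w_j$ solves \eqref{ell}. It is bounded, as truncation at a large constant shows. So it is positive in $\Omega_j$ and of class $C^2$ up to the boundary. Minimizing first along rays gives $\|w_j\|_p^{N-1}=|Y(\Omega_j)|$.

By Lemma \ref{compare}, $w_j$ increases with $j$ and lies below every positive solution on $M$, and $t^\theta w_j$ lies below every Yamabe flow. Put $\wmin=\lim w_j$. If $Y>-\infty$, take the background in which $\wmin=1$. It has finite volume, and $a\|\nabla w_j\|_2^2=\int(w_j^2-w_j^p)\to0$.

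For $Y\geq0$ we recall the argument of \cite{FS}. The first Dirichlet eigenvalue of $L$ on $\Omega_j$ is nonnegative and strictly decreasing in $j$, hence positive. So $Lf=0$ has a positive solution on each $\Omega_j$. Normalize these at a point and pass to a limit by Harnack's inequality.
\end{proof}

\begin{defn}\label{exceptional}
A positive solution $w$ of \eqref{ell} on $M$ is \emph{exceptional} unless $Y<0$ and $w=\wmin$.
\end{defn}

Write $Y_-=\max(-Y,0)$. When $Y>-\infty$, Proposition \ref{minimal} shows that
\begin{equation}\label{test}
w\text{ is exceptional}\iff\|w\|_p^{N-1}>Y_- .
\end{equation}

\begin{lemma}\label{solve}
\begin{enumerate}
\item Above every subsolution $W\not\equiv0$ of \eqref{ell} on $M$ there is a positive solution. It can be chosen below any given supersolution $\overline W\geq W$.
\item Let $Y>-\infty$, and let $W\geq0$ be smooth with $W\in L^p$ and $LW\in L^{p'}$. Then \eqref{ell} has a nonnegative solution $w\in L^p$ such that $w-W$ is a local limit of functions $f_j\in H_0^1(\Omega_j)$ with $\|f_j\|_p$ and $Q(f_j)$ bounded. If $W$ is a subsolution, one can take $w\geq W$.
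\end{enumerate}
\end{lemma}

\begin{proof}
Large constants are supersolutions on $\Omega_j$. For (i), use such a constant in place of $\overline W$ if none is given. Monotone iteration gives a solution $0<w_j\leq\overline W$ on $\Omega_j$ with boundary values $\overline W$. By Lemma \ref{compare}, $w_j\geq W$. Pass to a limit.

For (ii), monotone iteration gives a solution $w_j\geq0$ with boundary values $W$. If $W$ is a subsolution, it gives one with $w_j\geq W$. Put $f_j=w_j-W$. Since $(w_j^N-W^N)f_j\geq|f_j|^p$,
\[
Y\|f_j\|_p^2+\|f_j\|_p^p\leq Q(f_j)+\|f_j\|_p^p\leq\|LW+W^N\|_{p'}\|f_j\|_p .
\]
This gives both bounds. Pass to a limit again.
\end{proof}

\section{Long-time existence of the normalized flow}\label{long-section}

Given a solution of the NYF, put $\lambda=\exp(-\int_0^s\rho)$ and $t=\int_0^s\lambda$. Then $g(t)=\lambda\tg(s)$ is a Yamabe flow with finite, continuous volume $V=\lambda^{m/2}$. The solution is recovered from it by
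\begin{equation}\label{normalize}
\tg(s)=V(t)^{-2/m}g(t),\qquad s=\int_0^tV(t')^{-2/m}\,dt' .
\end{equation}
If $Y=-\infty$, Proposition \ref{minimal} shows that every Yamabe flow has infinite volume for $t>0$. So the NYF has no solution in this case. From here to the end of \S\ref{conv-section} we assume $Y>-\infty$.

\subsection{Construction of solutions}
Let $g_*\in[\ginit]$ have constant scalar curvature $-\sigma$, where $\sigma\in\{0,1\}$. We take $g_*$ as background and write $\ginit=u_0^{N-1}g_*$. Equation \eqref{YF} becomes
\begin{equation}\label{flow}
\partial_tu^N=\gamma(a\Delta u+\sigma u).
\end{equation}
It has the spatially constant solutions $v_\tau=(\sigma t+\tau)^\theta$.

\begin{prop}\label{construct}
There is a Yamabe flow $u$ on some interval $[0,T)$ with the following properties.
\begin{enumerate}
\item $u\geq v_0$, and the scalar curvature satisfies $S\geq-1/t$. Equivalently to the latter, $t^{-\theta}u$ is nonincreasing.
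\item If $T<\infty$, then $u(t)\to0$ almost everywhere as $t\to T$. In particular $T=\infty$ if $\sigma=1$.
\item Every Yamabe flow $U\geq v_0$ satisfies $U\geq u$ as long as both exist.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\chi_j\in C_c^\infty(\Omega_j)$ with $0\leq\chi_j\leq\chi_{j+1}<1$ and $\chi_j\to1$ in $C^\infty_{\rm loc}$. For $0<\tau\leq1$, let $u_{j,\tau}$ solve \eqref{flow} on $\Omega_j$ with
\[
u_{j,\tau}(0)=\chi_ju_0+\tau^\theta,\qquad u_{j,\tau}=v_\tau\ \text{ on }\partial\Omega_j .
\]
The data agree with $v_\tau$ near the boundary, so all compatibility conditions hold. By Lemma \ref{compare}, $v_\tau\leq u_{j,\tau}\leq v_{\tau'}$ for some large $\tau'$. The equation therefore stays uniformly parabolic on finite time intervals, and $u_{j,\tau}$ is smooth on $\overline\Omega_j\times[0,\infty)$. Its scalar curvature satisfies
\begin{equation}\label{scal}
\partial_tS=(m-1)\Delta_{g(t)}S+S^2,\qquad S=-\frac{\sigma}{\sigma t+\tau}\ \text{ on }\partial\Omega_j .
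\end{equation}
Comparison with $-1/(t+\vep)$ for small $\vep$ gives $S\geq-1/t$.

By Lemma \ref{compare}, $u_{j,\tau}$ increases with both $j$ and $\tau$. By \eqref{local} it is bounded on compact subsets of $M\times[0,\infty)$, uniformly in $\tau$ and large $j$. So we may define
\[
u=\lim_{j\to\infty}\lim_{\tau\to0}u_{j,\tau}\qquad\text{on }M\times[0,\infty).
\]
Then $u\geq v_0$ and $t^{-\theta}u$ is nonincreasing. By the equation, $\int u^N\eta$ is continuous in $t$ for each $\eta\in C_c^\infty(M)$. Hence there is $T\in(0,\infty]$ such that $u(t)$ vanishes almost everywhere exactly when $t\geq T$, and (ii) holds.

Let $0<t_1<T$. At time $t_1$ we have $a\Delta u_{j,\tau}\leq u_{j,\tau}^N/t_1\leq Cu_{j,\tau}$ locally. On a large connected compact set $K$, the weak Harnack inequality gives
\[
\inf_Ku_{j,\tau}(t_1)\geq c\int_Ku_{j,\tau}(t_1)\geq c'>0
\]
for all $\tau$ and all large $j$. By monotonicity in time, this yields a lower bound on $K\times[\vep,t_1]$ for each $\vep>0$. The subsolutions from \eqref{local} give a lower bound on $K\times[0,\vep]$ for small $\vep$. So the equations are locally uniformly parabolic on $M\times[0,T)$. H\"older and Schauder estimates show that the limits hold in $C^\infty_{\rm loc}(M\times[0,T))$. Thus $u$ is a Yamabe flow satisfying (i).

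In (iii), the strong maximum principle gives $U>v_0$. Also $U(0)>\chi_ju_0$. So for fixed $j,t_1$ and small $\tau$, we have $U\geq u_{j,\tau}$ on the parabolic boundary of $\Omega_j\times[0,t_1]$. Apply Lemma \ref{compare}.
\end{proof}

\subsection{Evolution of the volume and the scalar curvature}
Put $A=\vol(g_*)^{2/m}$ if $\sigma=1$, and $A=0$ if $\sigma=0$.

\begin{prop}\label{volume}
If $A<\infty$, the flow of Proposition \ref{construct} satisfies
\begin{equation}\label{vol}
At\leq V(t)^{2/m}\leq1+At,
\end{equation}
and \eqref{normalize} defines a regular solution of the NYF on $[0,\infty)$.
\end{prop}

\begin{proof}
We first compute on $\Omega_j$ with $u=u_{j,\tau}$, omitting indices. Since $u\geq v_\tau$ with equality on the boundary, the outward normal derivative of $u$ is nonpositive. So
\[
V'=\frac m2\int u(a\Delta u+\sigma u)\leq\frac m2\sigma\int u^2\leq\frac m2AV^{1-2/m}.
\]
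Thus $V^{2/m}-At$ is nonincreasing.

Fix $q\in(1,m/2)$ and put $J=\int S_+^q\,dv_{g(t)}$. By \eqref{scal}, $S_+$ vanishes on the boundary, so the Laplacian term in $J'$ is nonpositive. H\"older's inequality gives
\begin{align*}
J'&\leq-\Bigl(\frac m2-q\Bigr)\int S_+^{q+1}dv_{g(t)}\leq-\Bigl(\frac m2-q\Bigr)J\,(J/V)^{1/q},\\
V'&\geq-\frac m2\int S_+\,dv_{g(t)}\geq-\frac m2\,V\,(J/V)^{1/q}.
\end{align*}
With $\Theta=JV^{2q/m-1}$, these inequalities imply
\begin{equation}\label{J}
J(t)\leq Ct^{-q}\sup_{[0,t]}V,\qquad \Theta'\leq0,\qquad (V^{2/m})'\geq-\Theta^{1/q}.
\end{equation}

Now pass to the limit. By dominated convergence in $\tau$ and monotone convergence in $j$, the volumes converge to $V(t)=\int_Mu(t)^p$ for every $t\geq0$. So $V^{2/m}-At$ is nonincreasing and $V(0)=1$. Together with $u\geq v_0$ this gives \eqref{vol}. By Fatou's lemma, $V$ is continuous at $0$, and $\int_MS_+^q\,dv_{g(t)}$ is locally bounded on $(0,T)$.

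Since $t^{-\theta}u$ is nonincreasing, the volume of $M\setminus\Omega_j$ tends to zero locally uniformly in $t\in(0,T)$. By the $L^q$ bound and $S\geq-1/t$, so does $\int_{M\setminus\Omega_j}|S|\,dv_{g(t)}$. Hence $V\in C^1(0,T)$ and $V'=-\frac m2\int_MS\,dv_{g(t)}$. Therefore \eqref{normalize} solves \eqref{NYF} for $s>0$, and $\rho=-\frac{d}{dt}V^{2/m}$ is the average scalar curvature. We have $\rho\geq-A$, and $-\frac2m\log V$ is a primitive of $\rho$ in $s$. So $\rho$ is integrable near $s=0$.

It remains to show that $s\to\infty$ as $t\to T$. For $T=\infty$ this follows from \eqref{vol}. Let $T<\infty$. Since $V(T/2)>0$, the first bound in \eqref{J} shows that $\Theta(T/2)$ stays bounded along the approximation. The other two bounds then give
\[
V(t)^{2/m}=V(t)^{2/m}-V(T)^{2/m}\leq C(T-t)\qquad\text{for }T/2\leq t\leq T .
\]
So the integral defining $s$ diverges.
\end{proof}

\subsection{The minimal solution}\label{min-sub}
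If $Y<0$, let $g_*$ be the metric defined by $\wmin$. If $Y\geq0$, let $g_*$ be scalar flat. In both cases $A=Y_-$. By Propositions \ref{minimal} and \ref{construct}, the resulting flow lies below every Yamabe flow. In particular it does not depend on the choices made. We call it the \emph{minimal flow}, and its normalization the \emph{minimal solution}. This proves Theorem \ref{general}(i).

\section{Uniqueness of the Yamabe flow without boundary conditions}\label{unique-section}

\begin{thm}\label{unique}
Let $Y>-\infty$. The unnormalized flow is unique if and only if \eqref{ell} has no exceptional solution. The NYF is unique if and only if \eqref{ell} has no exceptional solution in $L^p$.
\end{thm}

\begin{proof}
Let $w$ be exceptional. Proposition \ref{construct}, applied to the metric defined by $w$, gives a flow on $[0,\infty)$ with $V^{2/m}\geq t\|w\|_p^{N-1}$. The minimal flow satisfies $V^{2/m}\leq1+Y_-t$, and it cannot be continued past $T$. So the two flows differ, by \eqref{test}. If $w\in L^p$, Proposition \ref{volume} gives two different solutions of the NYF.

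Conversely, let $u$ be the minimal flow, and let $U$ be a Yamabe flow that is not a restriction of it. Then there is $t_1>0$ such that both exist on $[0,t_1]$, with $U\geq u$ and $U\not\equiv u$ there. Put
\[
W=\int_0^{t_1}(t_1-t)(U-u)\,dt .
\]
Integration by parts in $t$ and Jensen's inequality give
\[
\gamma LW=-\int_0^{t_1}(U^N-u^N)\,dt\leq-\int_0^{t_1}(U-u)^N dt\leq-t_1^{1-2N}W^N .
\]
So $cW$ is a nonzero subsolution of \eqref{ell} for some $c>0$. By Lemma \ref{solve}(i) there is a positive solution $w\geq cW$. If $U$ comes from a solution of the NYF, its volume is bounded on $[0,t_1]$. Then $W\in L^p$ and $LW\in L^{p'}$, and by Lemma \ref{solve}(ii) we can take $w\in L^p$.

It remains to show that $w$ is exceptional. Suppose not. Then $Y<0$ and $w=\wmin$. Take the background in which $\wmin=1$. It is parabolic and has finite volume, and $W$ is bounded. For $t<t_1$ the function
\[
Z=\int_0^t(U-u)\,dt'\leq\frac{W}{t_1-t}
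\]
is bounded, and $\gamma(a\Delta Z+Z)=U(t)^N-u(t)^N\geq0$. Lemma \ref{parabolic}(i) gives
\[
D(t):=\int_M(U^N-u^N)(t)=\gamma\int_0^t\int_M(U-u).
\]
So $D$ is locally absolutely continuous on $[0,t_1)$, with $D(0)=0$.

We estimate $D'$ in two ways. From $(U-u)^N\leq U^N-u^N$ we get $D'\leq CD^{1/N}$, and hence $D\leq Ct^{N\theta}$. From $u\geq t^\theta$ we get $U^N-u^N\geq Nt(U-u)$, and hence $D'\leq\theta D/t$. Thus $t^{-\theta}D$ is nonnegative, nonincreasing, and tends to zero as $t\to0$. So $D\equiv0$, which contradicts $U\not\equiv u$.
\end{proof}

\section{Uniform estimates of the minimal flow}\label{uniform-section}

In this section $Y\leq0$ and $Y(M\setminus K)>0$ for some compact $K$. The background is the metric $g_*$ of \S\ref{min-sub}. The initial factor $u_0$ lies in $L^p$, but need not be bounded above or away from zero. We show that the flow gains both bounds at once.

\subsection{The background metric}
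Since $\scal(g_*)\leq0$, a partition of unity gives a compact set $K'$ with
\begin{equation}\label{sob}
\|f\|_p^2\leq C\|\nabla f\|_2^2+C\int_{K'}f^2,\qquad f\in H_0^1(M).
\end{equation}

\begin{lemma}\label{background}
The metric $g_*$ is parabolic and has finite volume. Its Friedrichs Laplacian has discrete spectrum, and its kernel consists of the constants.
\end{lemma}

\begin{proof}
For $Y<0$ the first claim is in Proposition \ref{minimal}. For $Y=0$ there are compactly supported Lipschitz functions $f_k\geq0$ with $\|f_k\|_p=1$ and $\|\nabla f_k\|_2\to0$. A subsequence converges in $L^2_{\rm loc}$ and almost everywhere to a constant $c$. By \eqref{sob}, $c>0$. So the volume is finite by Fatou's lemma, and we can take $\eta_k=\min(f_k/c,1)$.

By \eqref{sob} and finiteness of the volume, $H_0^1\subset L^2$ is compact. Parabolicity gives $1\in H_0^1$.
\end{proof}

We will use De Giorgi's iteration lemma: if $e_i\geq0$ and $e_{i+1}\leq C^{i+1}e_i^{1+\vep}$ with $\vep>0$, then $e_i\to0$ provided $e_0$ is small in terms of $C$ and $\vep$.

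\subsection{Uniform upper bound}

\begin{prop}\label{upper}
For each $t_*\in(0,1]$ there is $C$ such that the minimal flow satisfies $u\leq(\sigma t+C)^\theta$ for $t\geq t_*$.
\end{prop}

\begin{proof}
We prove this for $u=u_{j,\tau}$, with constants independent of $j$ and $\tau$. For $t\leq1$ the volumes $\int u^p$ are uniformly bounded. Let $k\geq2^\theta+2$, so that $f=(u-k)_+$ vanishes on $\partial\Omega_j$. Put
\[
H_k(u)=N\int_0^u\xi^{N-1}(\xi-k)_+\,d\xi,\qquad E_k=\int_{\Omega_j}H_k(u).
\]
For $k<\xi\leq u$ we have $u(\xi-k)/f\leq\xi\leq u$. Hence
\begin{equation}\label{H}
\tfrac Np\,u^{N-1}f^2\leq H_k(u)\leq\tfrac N2\,u^{N-1}f^2 .
\end{equation}
By \eqref{flow} and \eqref{sob},
\begin{equation}\label{Ek}
E_k'=-\gamma a\|\nabla f\|_2^2+\gamma\sigma\int uf\leq-c\|f\|_p^2+C\int_{\{u>k\}}u^2 .
\end{equation}
The last term is at most $Ck^{2-p}$. Integrating and using \eqref{H}, we get
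\begin{equation}\label{tail}
\sup_{t\leq1}\int_{\{u>2k\}}u^p\leq C\int_{\{u_0>k-1\}}u_0^p+Ck^{2-p},
\end{equation}
which tends to zero as $k\to\infty$.

Now set
\[
k_i=k(2-2^{-i}),\qquad t_i=t_*(1-2^{-i}),\qquad e_i=\sup_{[t_i,t_*]}\int_{\{u>k_i\}}u^p .
\]
Suppose $e_i>0$. On $[t_i,t_*]$, \eqref{H} and H\"older's inequality give $E_{k_i}\leq Ce_i$ and $E_{k_i}\leq Ce_i^{2/m}\|(u-k_i)_+\|_p^2$. So \eqref{Ek} yields
\[
E_{k_i}'\leq-c\,e_i^{-2/m}E_{k_i}+Ce_i .
\]
Since $e^{-\xi}\leq1/\xi$, it follows that on $[t_{i+1},t_*]$
\[
E_{k_i}\leq Ce_i\exp\bigl(-c\,e_i^{-2/m}2^{-i-1}t_*\bigr)+Ce_i^{1+2/m}\leq C\,2^it_*^{-1}e_i^{1+2/m}.
\]
On $\{u>k_{i+1}\}$ we have $u-k_i\geq2^{-i-2}u$. By \eqref{H}, therefore,
\[
e_{i+1}\leq C\,8^it_*^{-1}e_i^{1+2/m}.
\]
By \eqref{tail} we can choose $k$ so large that $e_i\to0$. Then $u(t_*)\leq2k$, and Lemma \ref{compare} gives the bound at later times.
\end{proof}

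\subsection{Uniform lower bound}
For $Y<0$ we already know that $T=\infty$ and $u\geq t^\theta$.

\begin{prop}\label{lower}
Let $Y=0$. Then $T=\infty$, the integral $\int_Mu^N$ is constant for $t>0$, and $u$ is bounded away from zero on $M\times[t_*,\infty)$ for each $t_*>0$.
\end{prop}

\begin{proof}
We may assume $t_*<\min(1,T)$. Lemma \ref{parabolic}(i), applied to $Z=\int_{t_*}^tu$, shows that $\int_Mu^N$ is constant on $[t_*,T)$. Since $u$ is bounded there, Proposition \ref{construct}(ii) forces $T=\infty$.

At time $t_*$ we have $a\Delta u\leq u^N/t_*\leq Cu$. Test this with $(k-u)_+$, using the cutoffs of Lemma \ref{background}. With \eqref{sob} we obtain
\[
\|(k-u)_+\|_p^2\leq Ck^2\vol\{u<k\}\qquad\text{for all }k>0 .
\]
So $e_i=\vol\{u<k(1+2^{-i})\}$ satisfies $e_{i+1}\leq C2^{pi}e_i^{p/2}$. Since $u>0$ and the volume is finite, $e_0\to0$ as $k\to0$. Hence $u(t_*)\geq k$ for some $k>0$. By Lemma \ref{parabolic}(ii) this bound persists.
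\end{proof}

\section{Convergence of the normalized flow}\label{conv-section}

\begin{proof}[Proof of Theorem \ref{general}\textup{(ii)} and \textup{(iii)}]
Unit volume metrics $g_\infty$ of scalar curvature $-A<0$ correspond, through $g_*=Ag_\infty$, to positive solutions of \eqref{ell} with $\|w\|_p^{N-1}=A$. So the uniqueness criterion follows from \eqref{test} and Theorem \ref{unique}. For $Y<0$, the case $-A=Y$ corresponds to $\wmin$ alone.

Consider the flow attached to $g_*$ in \S\ref{long-section}. The function $t^{-\theta}u\geq1$ is nonincreasing. By \eqref{vol}, $\int(t^{-\theta}u)^p\leq(A+1/t)^{m/2}$, which tends to $\vol(g_*)$. So $t^{-\theta}u\to1$ almost everywhere. For $t\geq1$ this function solves a locally uniformly parabolic equation in the variable $\log t$. So the convergence holds in $C^\infty_{\rm loc}$, and $\tg(s)\to g_\infty$.

By \eqref{vol} we also have $\tg\geq\frac{At}{1+At}\,g_\infty$. Both $\tg$ and $g_\infty$ have unit volume, so $\int|dv_{\tg}-dv_{g_\infty}|\leq m/(1+At)$. Finally, \eqref{vol} gives $s\leq s(1)+A^{-1}\log t$ for $t\geq1$, that is, $1/t\leq Ce^{-As}$.
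\end{proof}

\begin{proof}[Proof of Theorem \ref{general}\textup{(iv)}]
We use the setting of \S\ref{uniform-section}, and a bar denotes the mean with respect to $g_*$. Put
\[
P=(\sigma t+1)^{-N\theta}u^N,\qquad r=\int_0^t\frac{dt'}{\sigma t'+1},\qquad Z=P-\overline P,\qquad \omega(r)=\|P-1\|_\infty .
\]
Fix $t_*>0$. For $t\geq t_*$, $P$ is bounded above and away from zero. If $\sigma=1$, then $t^\theta\leq u\leq(t+C)^\theta$ gives $\omega\leq Ce^{-r}$. If $\sigma=0$, then $\overline P$ is constant, and we rescale $g_*$ so that $\overline P=1$.

Equation \eqref{flow} becomes
\begin{equation}\label{P}
\partial_rP=\gamma a\Delta P^{1/N}+\gamma\sigma(P^{1/N}-P).
\end{equation}
By Lemma \ref{parabolic}(ii), $P$ lies in $L^2_{\rm loc}$ in time with values in $H_0^1(M)$. So we may integrate by parts over $M$. Since $\gamma a/N=m-1$ and $\gamma(1-1/N)=1$, we obtain
\begin{equation}\label{Z}
\partial_rZ=\operatorname{div}(\alpha\nabla Z)+\beta Z-\overline{\beta Z},
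\end{equation}
where $\alpha=(m-1)P^{1/N-1}=m-1+O(\omega)$ and $\beta=-\sigma(1+O(\omega))$. Moser's iteration, which needs only the bounds on $\alpha,\beta$ and the Sobolev inequality \eqref{sob} (see \cite[Chapter 5]{SC}), gives
\begin{equation}\label{moser}
\|Z(r+1)\|_\infty\leq C\sup_{[r,r+1]}\|Z\|_2 .
\end{equation}

Multiply \eqref{Z} by $Z$ and use $\|\nabla Z\|_2^2\geq\lambda_1(g_*)\|Z\|_2^2$. If $\sigma=0$, the bound $\alpha\geq c$ shows that $\|Z\|_2$ decays exponentially, and by \eqref{moser} so does $\omega$. Thus $\omega$ is integrable in both cases. The same computation now gives
\[
\frac12\frac d{dr}\|Z\|_2^2\leq-(\Lambda_*-C\omega)\|Z\|_2^2,\qquad\Lambda_*=(m-1)\lambda_1(g_*)+\sigma .
\]
Together with \eqref{moser}, this yields $\|Z\|_\infty\leq Ce^{-\Lambda_*r}$.

Put $V_*=\vol(g_*)$ and $g_\infty=V_*^{-2/m}g_*$. By \eqref{normalize},
\[
\frac{\tg}{g_\infty}=\Bigl(\frac{P^{p'}}{\overline{P^{p'}}}\Bigr)^{2/m}=1+O(\|Z\|_\infty),\qquad\frac{ds}{dr}=V_*^{-2/m}\bigl(1+O(\omega)\bigr).
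\]
So $r=V_*^{2/m}s+O(1)$. Since $V_*^{2/m}\Lambda_*=\Lambda$ and $t_*$ was arbitrary, \eqref{rate} follows. Interior estimates give convergence in $C^\infty_{\rm loc}$.

It remains to show that $\Lambda$ is optimal. Let $\zeta$ be an eigenfunction for $\lambda_1(g_*)$. Choose $\chi\in C_c^\infty(M)$ with $\int\chi=0$ and $\int\chi\zeta=1$. Start the minimal flow at $P(0)=1+\vep\chi$; rescaling to unit volume is harmless. By the construction and Lemma \ref{parabolic}(ii), $v_{1-C\vep}\leq u\leq v_{1+C\vep}$. So the argument above applies from $r=0$, and gives $\omega\leq C\vep e^{-cr}$ and $\|Z\|_2\leq C\vep e^{-\Lambda_*r}$. By \eqref{P},
\[
\frac d{dr}\int Z\zeta=-\Lambda_*\int Z\zeta+O(\omega\|Z\|_2).
\]
Hence $e^{\Lambda_*r}\int Z\zeta=\vep+O(\vep^2)$ uniformly in $r$. For small $\vep$, the oscillation of $P$ is therefore at least $c\vep e^{-\Lambda_*r}$, and the same is true of $\tg/g_\infty$.
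\end{proof}

\section{Metrics of constant negative scalar curvature on edge spaces}\label{neg-section}

We return to edge spaces with $\kappa_0\geq0$, and to the background $\hg$ of \S\ref{edge-section}.

\subsection{Removability of the edge}

\begin{prop}\label{remove}
If $\kappa_0\geq b^2/m^2$, there is no exceptional solution in $L^p$. If $\kappa_0\geq b^2/4$, there is no exceptional solution at all.
\end{prop}

\begin{proof}
Let $w$ be a positive solution of \eqref{ell}, with $w\in L^p$ in the first case. Put $\nu=b/m$ in the first case and $\nu=b/2$ in the second. Choose $x_0$ so that \eqref{barrier} holds for $\psi_0$ and $\psi_\nu$, and $C_0$ so that $w<C_0\psi_0$ on $\{x\geq x_0\}$. By Kato's inequality, $f=(w-C_0\psi_0)_+$ satisfies $Lf\leq-f^N$ weakly on $M$. We claim that $f=0$.

Let $\eta$ be a smooth nonincreasing function with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For large integers $k$, the set $R_k=\{k<\ell<k+1\}$ satisfies $\int_{R_k}x^b\leq C$. Test the inequality with $\eta(\ell-k)\psi_\nu$. Since $L\psi_\nu\geq0$ on the support of $f$ and $|\nabla\psi_\nu|\leq C\psi_\nu$,
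\begin{equation}\label{dual}
I_k:=\int_{\{\ell\leq k\}}f^N\psi_\nu\leq C\int_{R_k}f\psi_\nu .
\end{equation}

In the first case $\psi_\nu^{p'}\leq Cx^b$, because $b/2+b/m=b/p'$. So $I_k\leq C\|w\|_{L^p(R_k)}\to0$.

In the second case $\psi_\nu\leq Cx^b$. Also $w$ is bounded, by \eqref{local} in the uniform coordinate balls of \S\ref{edge-section}. So the increasing sequence $I_k$ is bounded, by \eqref{dual}. H\"older's inequality in \eqref{dual} then gives $I_k\leq C(I_{k+1}-I_k)^{1/N}\to0$.

In both cases $f=0$, and so $w\leq Cx^{b/2}$. For $\eta_k=\eta(\ell/k-1)$ it follows that $\int w^2|\nabla\eta_k|^2\leq C/k$. By \eqref{ground} with $\psi=w$,
\[
\|\eta_kw\|_p^p\leq\int\eta_k^2w^p=a\int w^2|\nabla\eta_k|^2-Q(\eta_kw)\leq\frac Ck+Y_-\|\eta_kw\|_p^2 .
\]
Letting $k\to\infty$ gives $\|w\|_p^{N-1}\leq Y_-$. By \eqref{test}, $w$ is not exceptional.
\end{proof}

\subsection{Construction of exceptional solutions}

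\begin{prop}\label{exist}
If $0\leq\kappa_0<b^2/m^2$, there is a continuum of exceptional solutions in $L^p$. If $0\leq\kappa_0<b^2/4$, there is an exceptional solution.
\end{prop}

\begin{proof}
In both cases $b\geq1$. For the first claim, choose $\nu$ with $\sqrt{\kappa_0}<\nu<b/m$. Let $0\leq\chi\in C^\infty(B)$ be nonzero and supported in $\{\kappa<\nu^2\}$. Put
\[
f(\ell,y)=\chi(y)\,\frac{\sinh\bigl(\ell\sqrt{\kappa(y)}\bigr)}{\sqrt{\kappa(y)}}=\chi(y)\sum_{i\geq0}\frac{\kappa(y)^i\ell^{2i+1}}{(2i+1)!}.
\]
This function is smooth, also where $\kappa=0$. It satisfies $\partial_\ell^2f=\kappa f$ and $f\geq\chi\ell$. For $\ell\geq1$ its derivatives are bounded by a polynomial in $\ell$ times $e^{\ell\sqrt\kappa}$, so $|f|_2\leq Cx^{-\nu}$.

Let $W\geq0$ be smooth and equal to $x^{b/2}f\varphi$ near the edge. Since $b/2-\nu>b/p$, we have $W\in L^p$ and $W^N\leq Cx^{b/p'}=Cx^{b/2+b/m}$. By \eqref{indicial}, $|LW|\leq Cx^{b/2+1-\nu}$. As $\delta\leq\min(b/m,1-\nu)$, it follows that
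\[
|LW|+W^N\leq Cx^{b/2+\delta}.
\]
By \eqref{barrier}, for large $C_0$ the function $W+C_0\psi_0$ is a supersolution and $(W-C_0\psi_0)_+$ is a subsolution on $\{x\leq x_0\}$. On the compact set $\{x\geq x_0\}$, for large $C_0$ the first is a supersolution because $N>1$, and the second vanishes. Lemma \ref{solve}(i) gives a positive solution with
\[
|w-W|\leq C_0\psi_0 .
\]
It lies in $L^p$, since $\psi_0\in L^p$ for $b\geq1$. Because $W/\psi_0$ is unbounded, different positive multiples of $\chi$ give different solutions. At most one of them is not exceptional.

For the second claim, let $0\leq\chi\in C^\infty(B)$ be nonzero and supported in $\{\kappa<b^2/4\}$, with $\|\chi\|_{C^2}\leq1$. By \eqref{indicial},
\[
L\bigl((\chi-x^\delta)\varphi\bigr)=a\varphi\Bigl(\bigl(\kappa-\tfrac{b^2}4\bigr)(\chi-x^\delta)-\delta(b-\delta)x^\delta+O(x)\Bigr).
\]
If $\chi$ is small enough, the second term absorbs the error on $\{x^\delta<\chi\}$. Then a small multiple of $(\chi-x^\delta)_+\varphi$, extended by zero, is a subsolution. It is not in $L^p$. So the solution above it given by Lemma \ref{solve}(i) is exceptional.
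\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The statement for $\kappa_0<0$, part (i), and the first claim of (iv) follow from Proposition \ref{edgeY} and Theorem \ref{general}. The criteria in (ii) and (iii) follow from Theorem \ref{unique} and Propositions \ref{remove} and \ref{exist}. The convergent solutions in (ii) come from Theorem \ref{general}(ii).

That theorem applies to every unit volume initial metric in the class. So if $\kappa_0<b^2/m^2$, we can fix two of the limits and flow towards them in turn. Let each stage last at least unit time, and let the $k$-th stage end with volume measure within $1/k$ of its target in total variation. The concatenation is a solution on $[0,\infty)$ with no limit.

Finally let $b=\kappa_0=0$. If $Y<0$, the flow converges by Theorem \ref{general}(iii). If $Y\geq0$, we show that the class contains no metric of finite volume and constant scalar curvature. Negative scalar curvature is excluded by Proposition \ref{remove}. So let $w>0$ satisfy $Lw\geq0$, and work on an end where $\kappa=0$. By \eqref{indicial}, the functions
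\[
f_\vep=(1+x^\delta-\vep\sqrt\ell\,)\varphi,\qquad0<\vep<1,
\]
satisfy $Lf_\vep<0$ for $x\leq x_1$, with $x_1$ independent of $\vep$. They are negative for large $\ell$. As in Lemma \ref{compare}, $f_\vep/w$ has no positive interior maximum, so it is bounded above independently of $\vep$. Letting $\vep\to0$ gives $w\geq c>0$ on an end of infinite $\hg$-volume. Thus $w\notin L^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\scal(\ginit)=x^{-2}(\scal(k_y)-n(n-1))+O(x^{-1})$. So bounded scalar curvature gives $\kappa\equiv(n-1)^2/4$, and $(b,\kappa_0)\neq(0,0)$ since $m\geq3$. With $b=m-n-1$, the condition $(n-1)/2\geq b/m$ reads $n+1\geq4m/(m+2)$. This is the stated range.

The metric $\ginit$ is parabolic, by logarithmic cutoffs, since $n\geq1$. Let $U$ be a Yamabe flow that is bounded above and away from zero relative to $\ginit$. The minimal flow satisfies $u\leq U$, so it is bounded, and Lemma \ref{parabolic}(ii) gives $U\leq u$. Testing with the cutoffs also shows that $Y\leq\int_M\scal(\ginit)$. The last claim now follows from Theorem \ref{main}(iv).
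\end{proof}

\section{Stratified spaces of higher depth}\label{strat-section}

Let $X=M\cup\Sigma$ be a compact smoothly stratified space with no stratum of codimension one, and let $\ginit$ be an iterated edge metric, in the sense of \cite[\S2.1]{ACM2}. We may cut $X$ so that all links are connected, which does not change $M$. We take $\ginit$ as background and write $d$ for the distance.

We recall the following from \cite{ACM} and \cite[\S3]{ACM2}. Balls of radius $r\leq\operatorname{diam}X$ have volume comparable to $r^m$. The scale invariant Poincar\'e inequality holds, and $H_0^1(M)=H^1(X)$ embeds in $L^p$. By \cite{Stu}, the heat kernel then satisfies two-sided Gaussian bounds. Integrating these in time, the kernel of $G=(1-\Delta)^{-1}$ is comparable to $d^{2-m}$. So for a positive measure $\mu$ on $X$, $G\mu$ is comparable to
\[
I\mu=\int_Xd(\cdot,\xi)^{2-m}\,d\mu(\xi).
\]
A small closed coordinate cube $E$ in a stratum of codimension $k$ is bi-Lipschitz to a Euclidean cube. Hence the distance $d_E$ to $E$ satisfies
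\begin{equation}\label{tube}
\vol\{d_E<r\}\leq Cr^k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{strat}]
The $L^{m/2}$ norm of $1+|\scal(\ginit)|$ is small outside a large compact set $K\subset M$. So the Sobolev inequality gives $Y(M\setminus K)>0$. Hence $Y>-\infty$, and the last claim follows from Theorem \ref{general}(iv).

Next we note that a positive solution $w\in L^p$ of \eqref{ell} is exceptional exactly when $w\notin H_0^1$. Indeed, if $w\in H_0^1$, then $-\|w\|_p^p=Q(w)\geq Y\|w\|_p^2$, and \eqref{test} applies. Conversely, the functions $w_j$ in Proposition \ref{minimal} are bounded in $H_0^1$, so $\wmin\in H_0^1$.

Suppose that all codimensions are at least $2p'=4m/(m+2)$, and let $w\in L^p$ be a positive solution. Then $f=(1-\Delta)w$ lies in $L^{p'}$, so $Gf\in H_0^1$. The function $v=w-Gf\in L^p$ solves $(1-\Delta)v=0$ on $M$. We must show that $v=0$.

Let $G_j$ be the Dirichlet resolvent on $\Omega_j$. Since $-v\leq G|f|$, the maximum principle gives $-v\leq G|f|-G_j|f|\to0$. So $v\geq0$. Extend $v|_{\Omega_j}$ to $v_j\in H_0^1(M)$ with least $H^1$ norm. Then $0\leq v_j\leq v$, so $\mu_j=(1-\Delta)v_j$ is a positive measure on $\partial\Omega_j$, and $v=G\mu_j$ on $\Omega_j$. The kernel of $G$ is bounded below, so the masses of the $\mu_j$ are bounded. A subsequence converges to a measure $\mu$ on $\Sigma$, and $v$ is comparable to $I\mu$.

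If $v\neq0$, then $\mu(E)>0$ for some cube $E$ in some stratum. Put $f_r=\max(d_E,r)^{-2}$ for small $r$. By \eqref{tube} and $k\geq2p'$, we have $\|f_r\|_{p'}^{p'}\leq C|\log r|$. For $\xi\in E$, on the other hand,
\[
\int_Mf_r\,d(\cdot,\xi)^{2-m}\geq\int_{\{d(\cdot,\xi)>r\}}d(\cdot,\xi)^{-m}\geq c|\log r| .
\]
Therefore $c\mu(E)|\log r|\leq\int f_r\,I\mu\leq C|\log r|^{1/p'}\|v\|_p$, which is false for small $r$. So $v=0$, and the NYF is unique by Theorem \ref{unique}.

Now suppose that some stratum has codimension $k<2p'$, that is, $(k-2)p<k$. Let $\mu$ be Lebesgue measure on a cube $E$ in it. Then $I\mu\leq C_\vep d_E^{2-k-\vep}$ for every $\vep>0$. By \eqref{tube}, $W=G\mu$ lies in $L^p$. It is a positive solution of $(1-\Delta)W=0$ on $M$, so $W\notin H_0^1$. Also $LW=(\scal(\ginit)-a)W\in L^{p'}$. Lemma \ref{solve}(ii) gives a nonnegative solution $w\in L^p$ of \eqref{ell} with $w-W\in H_0^1$. Then $w\notin H_0^1$, so $w$ is positive and exceptional. By Theorem \ref{unique}, the NYF is not unique.
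\end{proof}

\end{document}
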